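\documentclass[12pt]{article}
\usepackage{a4}
\usepackage{amsthm,amsmath,amssymb}
\allowdisplaybreaks
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand\EE{{\mathbb E}}
\newcommand\PP{{\mathbb P}}
\newcommand\Nr{N^{\bullet}}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Aut}{Aut}
\renewcommand{\ge}{\geqslant}
\renewcommand{\le}{\leqslant}

\begin{document}
\title{The inducibility of every tree\\ up to a polynomial factor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine the inducibility of every $k$-vertex tree $S$ up to a factor polynomial in $k$: it is the largest probability that a uniformly random subtree of a tree with at most $3k$ vertices is isomorphic to $S$. A similar description holds for entire limit profiles. We deduce that inducibility is multiplicative across edges up to a polynomial factor, that the minimum inducibility of a $k$-vertex tree is $\lambda^{-k+o(k)}$ with $\lambda\approx 1.5027$, and that a random labelled tree has inducibility $e^{-(\gamma+o(1))k}$ for a constant $\gamma>0$. Finally, we construct universal sequences of trees whose densities decay only exponentially, with a rate arbitrarily close to the optimum, and we show that almost all unlabelled trees together have exponentially small density in every large tree.
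\end{abstract}

\section{Introduction}

A central task of extremal combinatorics is to describe the densities with which small substructures can appear in a large structure. For graphs, exact answers such as the clique density theorem~\cite{Raz08,Rei16} are rare, and Hatami and Norine~\cite{HatN11} showed that no algorithm recognizes the valid linear inequalities between densities. Even the maximum density of a single induced subgraph, called its inducibility, is unknown for many small graphs. The minimum and the typical value are understood, however. Pippenger and Golumbic~\cite{PipG75} proved that every $k$-vertex graph has inducibility at least $k!/(k^k-k)$, and Fox, Huang and Lee~\cite{FoxHL17} showed that equality holds for almost all graphs; see also Yuster~\cite{Yus19}. This paper deals with the corresponding problems for trees, in the setting of Bubeck and Linial~\cite{BubL16}.

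We need a few definitions. For a tree $T$, let $|T|$ be its number of vertices, $Z_k(T)$ its number of $k$-vertex subtrees, and $Z(T)=\sum_{k\ge1}Z_k(T)$. Let $N(S,T)$ be the number of subtrees of $T$ isomorphic to a tree $S$. If $|S|=k\le|T|$, then the \emph{density} of $S$ in $T$ is $d(S,T)=N(S,T)/Z_k(T)$. A sequence $(T_n)$ of trees with $|T_n|\to\infty$ is \emph{convergent} if $d(S,T_n)$ converges for every $S$, and it is \emph{universal} if all these limits are positive. The limit densities of the $k$-vertex trees in a convergent sequence form a \emph{limit $k$-profile}. The \emph{inducibility} $\ind(S)$ is the maximum of $p(S)$ over all limit $k$-profiles $p$.

Chan, Kr\'al', Mohar and Wood~\cite{ChaKMW21} proved that trees other than paths and stars have inducibility at most $1-10^{-35}$, that infinitely many of them have inducibility at least $13/165$, and that universal sequences exist. Their bounds on inducibility locate the largest values. Most trees have exponentially small inducibility, and as far as we know its rate of decay has not been determined before. The following questions remain; the first is Problem~6 of Bubeck and Linial~\cite{BubL16}.
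\begin{itemize}
\item Can profiles of trees be described in probabilistic terms?
\item What is the inducibility of a given tree? How small can it be, and what is its typical value?
\item How large can the densities in a universal sequence be?
\end{itemize}

Our main result answers the first question with a multiplicative error, so it applies to exponentially small densities. Let
\[\pi(S,H)=\frac{N(S,H)}{Z(H)}\]
be the probability that a subtree of $H$, chosen uniformly from the subtrees \emph{of all orders}, is isomorphic to $S$. For a probability distribution $\mu$ on finite trees, put $\pi_\mu(S)=\sum_H\mu(H)\pi(S,H)$. Theorem~\ref{thm:main} in Section~\ref{sec:main} states that every limit $k$-profile is at most $O(k^5)\pi_\mu$ in each coordinate for some $\mu$, and that every $\pi_\mu$ is at most $8k^2$ times a limit $k$-profile. In particular, every $k$-vertex tree $S$ satisfies
\begin{equation}
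\ind(S)=k^{O(1)}\max_{|H|\le 3k}\pi(S,H).\label{eq:formula}
\end{equation}
Here and below, $k^{O(1)}$ is a factor between $k^{-C}$ and $k^C$ for an absolute constant $C$.

The gain in \eqref{eq:formula} is that a uniformly random subtree behaves independently in different branches, which fails when its order is fixed. We use this to address the second question. If deleting an edge splits $S$ into $S_1$ and $S_2$, then
\[\ind(S)=k^{O(1)}\ind(S_1)\ind(S_2),\]
and the inducibility of a caterpillar is given by an explicit product (Theorem~\ref{thm:product} in Section~\ref{sec:pieces}). The minimum inducibility of a $k$-vertex tree is $\lambda^{-k+o(k)}$, where $1.50266<\lambda<1.50272$ (Theorem~\ref{thm:min} in Section~\ref{sec:min}). A random labelled tree has inducibility $e^{-(\gamma+o(1))k}$, where $\gamma>0$ is the limit of an explicit sequence (Theorem~\ref{thm:random} in Section~\ref{sec:random}).

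The third question is treated in Section~\ref{sec:universal}. The lower bound on densities proved in~\cite{ChaKMW21} decays faster than exponentially. We show that arbitrary limit profiles, one for each order $k$, can be realized by a single sequence with a loss of $O((1+\varepsilon)^k)$ (Theorem~\ref{thm:simul}). This gives universal sequences with exponential decay at a rate arbitrarily close to the best possible. By analogy with the random graph $G_{n,1/2}$, one might expect the best rate to be the growth rate of the number of trees. This is false: almost all $k$-vertex trees \emph{together} have exponentially small density in every large tree (Theorems~\ref{thm:nonuniform} and~\ref{thm:rate}). We do not obtain closed forms for $\lambda$, $\gamma$ or the best rate, and we have not optimized the polynomial factors.

Further results on profiles of trees, concerning paths, stars and $5$-vertex trees, appear in~\cite{BubEMS16,CzaSW17}. Uniformly random subtrees have been studied since the work of Jamison~\cite{Jam83}; see~\cite{CamWW26} for their relation to local convergence. Our proofs borrow several ideas. Gluing trees along paths comes from~\cite{BubL16,ChaKMW21}, and extending a subtree towards a distant vertex is used in~\cite{ChaKMW21}. Averaging over vertex deletions goes back at least to~\cite{PipG75}. The injection in Proposition~\ref{prop:valley} follows the canonical path method of Jerrum and Sinclair~\cite{JerS89}.

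\section{Preliminaries}

We identify a subtree with its vertex set. If $v$ is a vertex of a rooted tree $H$, then $H_v$ is the tree formed by $v$ and its descendants, rooted at $v$. The \emph{branches} of $H$ are the trees $H_v$ where $v$ is a child of the root. A \emph{rooted subtree} of $H$ is a subtree that contains the root. Let $z(H)$ be the number of rooted subtrees and $z_j(H)$ the number of those with $j$ vertices; symbols such as $z_{<k}(H)$ have the obvious meaning. We have
\[z(H)=\prod_{\text{branches }H_v}\bigl(1+z(H_v)\bigr)\ge|H|.\]
Classifying subtrees by their vertex closest to the root gives
\begin{equation}
Z_j(H)=\sum_{v\in H}z_j(H_v)\qquad\text{and}\qquad Z(H)\le|H|\,z(H).\label{eq:top}
\end{equation}

Let $U$ be a uniformly random rooted subtree of $H$. Given that $U$ contains the parent of $v$, its parts inside and outside $H_v$ are independent. The part inside is non-empty with probability $z(H_v)/(1+z(H_v))$, and it is then a uniformly random rooted subtree of $H_v$. This yields a short proof of the following fact.

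\begin{proposition}[Jamison~\cite{Jam83}]
\label{prop:mean}
The expected order of a uniformly random rooted subtree of $H$ is at least $(|H|+1)/2$.
\end{proposition}

\begin{proof}
By induction and $z(H_v)\ge|H_v|$, a branch $H_v$ contributes at least $\frac{|H_v|}{1+|H_v|}\cdot\frac{|H_v|+1}{2}=\frac{|H_v|}{2}$ to the expectation. The root contributes $1$.
\end{proof}

The next proposition says that the sequence $z_j(H)$ has no deep valleys. It is important that the factor $k^2$ does not depend on $H$.

\begin{proposition}
\label{prop:valley}
For every rooted tree $H$ and every $k\ge2$,
\[z_{<k}(H)\,z_{\ge k}(H)\le k^2\,z_k(H)\,z(H).\]
\end{proposition}

\begin{proof}
List the vertices $v_1,\dots,v_n$ in the order in which a depth-first search from the root discovers them. Let $L_t=\{v_1,\dots,v_t\}$, let $R_t$ be its complement, and let $P_t$ be the path from the root to $v_t$. The set $L_t$ is closed under taking ancestors, and every ancestor in $L_t$ of a vertex of $R_t$ lies on $P_t$.

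Consider rooted subtrees $U$ and $V$ with $|U|<k\le|V|$. As $t$ runs from $0$ to $n$, the set $(V\cap L_t)\cup(U\cap R_t)$ changes from $U$ to $V$, by at most one vertex at a time. Let $t$ be the first index for which it has $k$ elements. The set has just grown, so $v_t\in V$ and hence $P_t\subseteq V$. Therefore
\[W=(V\cap L_t)\cup(U\cap R_t)\qquad\text{and}\qquad W'=(U\cap L_t)\cup P_t\cup(V\cap R_t)\]
are rooted subtrees, and $|W|=k$. The pair $(U,V)$ can be recovered from $W$, $W'$, the vertex $v_t\in W$ and the number $|U\cap P_t|<k$. These data take at most $k^2z_k(H)z(H)$ values.
\end{proof}

We conclude with two facts about large trees.

\begin{proposition}[{\cite{CzaSW17}; see also \cite[Proposition 1]{ChaKMW21}}]
\label{prop:radius}
In a convergent sequence of trees of bounded diameter, the $k$-vertex star has limit density $1$ for every $k$.
\end{proposition}

\begin{proposition}
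\label{prop:diam}
If $T$ has diameter at least $2k$, then $Z_j(T)\le2Z_k(T)$ for every $j\le k$.
\end{proposition}

\begin{proof}
Let $x$ and $y$ be vertices at distance at least $2k$. Every $j$-vertex subtree $U$ is at distance at least $k-j$ from one of them. If this holds for $x$, add to $U$ the first $k-j$ vertices of the path from $U$ to $x$. This map is injective, since the added vertices are the $k-j$ vertices of the new subtree closest to $x$. The same applies to $y$.
\end{proof}

\section{Covering subtrees by small trees}

In this section, we prove the main step towards the upper bound in \eqref{eq:formula}. We cover the $k$-vertex subtrees of an arbitrary tree by small trees that do not have many more subtrees in total.

Fix $k\ge2$. Call a rooted tree $G$ \emph{small} if $z_{>k}(G)\le z(G)/4$. A small tree has at most $3k$ vertices. Indeed, if $|G|>k$, then Proposition~\ref{prop:mean} gives $(|G|+1)/2\le\frac34k+\frac14|G|$.

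A \emph{cover} of a rooted tree $H$ assigns weights $w(G)\ge0$ to the small rooted subtrees $G$ of $H$ so that
\[\sum_{G\supseteq U}w(G)\ge1\]
for every $k$-vertex rooted subtree $U$. Its \emph{cost} is $\sum_Gw(G)z(G)$.

\begin{lemma}
\label{lem:cover}
Every rooted tree $H$ has a cover of cost at most $O(k^4)z_k(H)+2z_{<k}(H)$.
\end{lemma}

\begin{proof}
Let $Y=8^k$ and $r(H)=\min\{2z_{<k}(H),Y\}$. Define $A_n=2$ for $n\le k$, and
\[A_n=A_{n-1}+\frac{k}{n-k}\min\Bigl\{8k^2,\frac{kY}{n}\Bigr\}\qquad\text{for }n>k.\]
For every $n$,
\[A_n\le2+8k^3\sum_{i\le Y}\frac1i+k^2Y\sum_{i>Y}\frac1{i^2}=O(k^4).\]
So it suffices to show, by induction on $n=|H|$, that $H$ has a cover of cost at most $A_nz_k(H)+r(H)$.

If $n<k$, we take all weights to be zero. If $n\ge k$ and a vertex $u$ lies in no $k$-vertex rooted subtree, then a cover of $H-H_u$ is a cover of $H$, and induction applies. We may thus assume that every vertex lies in a $k$-vertex rooted subtree, so that $z_k(H)\ge n/k$.

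If $H$ is small, give weight $1$ to $H$ itself. The cost $z(H)$ is at most $2z_k(H)+2z_{<k}(H)$, and also at most $2^n\le Y$. Hence it is at most $2z_k(H)+r(H)$.

Suppose that $H$ is not small. Then $n>k$, and Proposition~\ref{prop:valley} gives $z_{<k}(H)\le4k^2z_k(H)$. Consequently,
\begin{equation}
r(H)\le\min\Bigl\{8k^2,\frac{kY}{n}\Bigr\}z_k(H).\label{eq:r}
\end{equation}
For each of the $n-1$ non-root vertices $u$, take the cover of $H-H_u$ given by induction. A $k$-vertex rooted subtree is contained in $H-H_u$ exactly when it avoids $u$, which happens for $n-k$ choices of $u$. So the sum of these covers divided by $n-k$ is a cover of $H$. Its cost is at most
\[\frac1{n-k}\sum_u\bigl(A_{n-1}z_k(H-H_u)+r(H-H_u)\bigr)\le A_{n-1}z_k(H)+\frac{n-1}{n-k}\,r(H).\]
By \eqref{eq:r}, this is at most $A_nz_k(H)+r(H)$.
\end{proof}

\section{Profiles and random subtrees}
\label{sec:main}

We start with the construction behind the lower bound. It handles all orders $k$ at once, which will be needed in Section~\ref{sec:universal}.

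\begin{lemma}
\label{lem:glue}
Let $\mu$ be a probability distribution on finite trees and $M$ a positive integer. There is a convergent sequence $(T_n)$ such that, for every $k$ and every $k$-vertex tree $S$,
\[\lim_{n\to\infty}d(S,T_n)\ge\frac{\pi_\mu(S)}{4Mk\,2^{k/M}}.\]
\end{lemma}

\begin{proof}
Take $\lfloor n\mu(H)/Z(H)\rfloor$ disjoint copies of every tree $H$. The sum of $Z(H)$ over all the copies is at most $n$. For each copy $H$, take a new path with $2M|H|+1$ vertices and join its middle vertex to one vertex of the copy. Concatenate these paths into a single path, the \emph{spine}, and let $T_n$ be the resulting tree. Since $|H|\le Z(H)$, the spine has at most $3Mn$ vertices. Counting only subtrees inside the copies gives
\[\liminf_{n\to\infty}N(S,T_n)/n\ge\pi_\mu(S).\]

We next bound $Z_k(T_n)$. A $k$-vertex subtree that meets exactly one copy $H$ is determined by a subtree of $H$ and one of at most $k$ intervals of the spine. There are at most $kn$ such subtrees.

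Every other $k$-vertex subtree meets the spine in one of at most $3Mkn$ intervals $I$. If at most one copy is attached to $I$, then the subtree is $I$ itself. Otherwise, each copy $H$ attached to $I$ has at least $M|H|$ vertices of its own path in $I$. These copies then have at most $k/M$ vertices in total, so there are at most $2^{k/M}$ subtrees with the given $I$.

Hence $Z_k(T_n)\le4Mk\,2^{k/M}n$, and any convergent subsequence of $(T_n)$ has the required property.
\end{proof}

We can now prove the main result.

\begin{theorem}
\label{thm:main}
There is a constant $C$ such that the following holds for every $k$.
\begin{itemize}
\item[(a)] For every limit $k$-profile $p$, there is a probability distribution $\mu$ on trees with at most $3k$ vertices such that $p(S)\le Ck^5\pi_\mu(S)$ for every $k$-vertex tree $S$.
\item[(b)] For every probability distribution $\mu$ on finite trees, there is a limit $k$-profile $p$ such that $p(S)\ge\pi_\mu(S)/(8k^2)$ for every $k$-vertex tree $S$.
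\end{itemize}
In particular, every $k$-vertex tree $S$ satisfies
\[\frac1{8k^2}\sup_H\pi(S,H)\le\ind(S)\le Ck^5\max_{|H|\le3k}\pi(S,H).\]
\end{theorem}

\begin{proof}
Part (b) is Lemma~\ref{lem:glue} with $M=k$. Part (a) is trivial for $k=1$, so let $k\ge2$.

Consider a tree $T$ of diameter at least $2k$, with an arbitrary root. Apply Lemma~\ref{lem:cover} to $T_v$ for every vertex $v$. Together, the covers assign weights $w(G)$ to subtrees $G$ of $T$ with at most $3k$ vertices, and every $k$-vertex subtree of $T$ is covered with total weight at least $1$. By \eqref{eq:top} and Proposition~\ref{prop:diam},
\[W:=\sum_Gw(G)Z(G)\le3k\Bigl(O(k^4)Z_k(T)+2\sum_{j<k}Z_j(T)\Bigr)\le Ck^5Z_k(T).\]
Let $\mu$ choose $G$ with probability $w(G)Z(G)/W$. Then every $k$-vertex tree $S$ satisfies
\[N(S,T)\le\sum_Gw(G)N(S,G)=W\pi_\mu(S),\]
and so $d(S,T)\le Ck^5\pi_\mu(S)$.

The distributions on trees with at most $3k$ vertices form a compact set. Thus (a) holds whenever $p$ comes from a sequence with infinitely many trees of diameter at least $2k$. Otherwise, $p$ is concentrated on the star by Proposition~\ref{prop:radius}. In that case $p$ is also the limit $k$-profile of growing stars with one edge subdivided $2k$ times, and the previous case applies.
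\end{proof}

\section{Inducibility of trees cut into pieces}
\label{sec:pieces}

In this section, we turn Theorem~\ref{thm:main} into a product formula. It is convenient to work with rooted trees. For rooted trees $B$ and $H$, let $\Nr(B,H)$ be the number of rooted subtrees of $H$ isomorphic to $B$, where isomorphisms preserve roots. Define
\[\varphi(B)=\sup_H\frac{\Nr(B,H)}{z(H)}.\]
Taking $H=B$ shows that $\varphi(B)\ge2^{-|B|}$.

\begin{lemma}
\label{lem:phi}
Let $S$ be a $k$-vertex tree, and let $B$ be obtained from $S$ by choosing any root.
\begin{itemize}
\item[(a)] The supremum defining $\varphi(B)$ is attained by a tree with fewer than $2k$ vertices.
\item[(b)] $\varphi(B)/(16k^3)\le\ind(S)\le O(k^6)\varphi(B)$.
\item[(c)] If $k\ge2$, then $\varphi(B)\le1/2$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) Suppose that $|H|\ge2k$ and $\Nr(B,H)>0$. Let $q_u$ be the proportion of rooted subtrees that contain a vertex $u$, and let $q'_u$ be this proportion among those isomorphic to $B$. Proposition~\ref{prop:mean} gives $\sum_uq_u>k=\sum_uq'_u$, so $q_u>q'_u$ for some $u$. This vertex is not the root, so $q_u<1$. Deleting $H_u$ multiplies $\Nr(B,H)/z(H)$ by $(1-q'_u)/(1-q_u)>1$.

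(b) For the tree $H$ from (a), we have $\pi(S,H)\ge\varphi(B)/(2k)$ by \eqref{eq:top}. Conversely, let $H$ be any tree. Every copy of $S$ in $H$ is a rooted copy of $B$ for some choice of the root of $H$. Each choice gives at most $\varphi(B)Z(H)$ such copies, so $\pi(S,H)\le|H|\varphi(B)$. Now apply Theorem~\ref{thm:main}.

(c) Let $|H|\ge2$, fix a vertex $u$ of $H$ without children, and let $U$ be a $k$-vertex rooted subtree. If $u\in U$, remove $u$. Otherwise, add the first vertex outside $U$ on the path from the root to $u$. Both maps are injective, so $z_k(H)\le z_{k-1}(H)+z_{k+1}(H)$. Hence $z_k(H)\le z(H)/2$.
\end{proof}

Let $K$ be a rooted subtree of $B$. For $v\in K$, the \emph{piece} $B[v]$ is the component of $B-E(K)$ that contains $v$, rooted at $v$. We write $\Aut K$ for the group of automorphisms of $K$ that fix the root.

\begin{lemma}
\label{lem:pieces}
If $|B|=k$ and exactly $t$ vertices of $K$ have no child in $K$, then
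\[\binom{2k}{t}^{-1}\le\frac{\varphi(B)}{\prod_{v\in K}\varphi(B[v])}\le\binom{2k}{t}|\Aut K|.\]
\end{lemma}

\begin{proof}
For the lower bound, form $H$ from $K$ by identifying each $v\in K$ with the root of a tree that attains $\varphi(B[v])$. Let $U$ be a uniformly random rooted subtree of $H$. Given $K\subseteq U$, the parts of $U$ in the attached trees are independent and uniform. Therefore
\[\varphi(B)\ge\PP(K\subseteq U)\prod_{v\in K}\varphi(B[v]).\]
The probability $\PP(K\subseteq U)$ is the product of $z(H_v)/(1+z(H_v))$ over the non-root vertices of $K$. Partition these vertices into $t$ descending paths, with $s_1,\dots,s_t\ge0$ vertices. The $i$-th vertex $v$ from the bottom of a path has $z(H_v)\ge i$, so a path with $s$ vertices contributes a factor of at least $1/(s+1)$. The bound follows because $\prod_i(s_i+1)\le(2k/t)^t\le\binom{2k}{t}$.

For the upper bound, let $H$ attain $\varphi(B)$ with $|H|<2k$. Consider a root-preserving injective homomorphism $f$ from $K$ to $H$. Its image is determined by $t$ vertices, so there are at most $\binom{2k}{t}|\Aut K|$ choices of $f$. Let $H^{f,v}$ be the component of $H-E(f(K))$ that contains $f(v)$, rooted at $f(v)$. Every rooted copy of $B$ arises from some $f$ by choosing a rooted copy of $B[v]$ in each $H^{f,v}$. For a fixed $f$, the number of choices is at most
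\[\prod_{v\in K}\varphi(B[v])\,z(H^{f,v})\le z(H)\prod_{v\in K}\varphi(B[v]),\]
since $\prod_vz(H^{f,v})$ counts the rooted subtrees that contain $f(K)$.
\end{proof}

\begin{theorem}
\label{thm:product}
Let $S$ be a tree with $k\ge2$ vertices and let $P$ be a path in $S$. For $v\in P$, let $S[v]$ be the component of $S-E(P)$ that contains $v$, rooted at $v$. Then
\[\ind(S)=k^{O(1)}\prod_{v\in P}\varphi(S[v]).\]
In particular, the following holds.
\begin{itemize}
\item[(a)] If deleting an edge splits $S$ into $S_1$ and $S_2$, then $\ind(S)=k^{O(1)}\ind(S_1)\ind(S_2)$.
\item[(b)] If $S$ is obtained from a path by attaching $a_i\ge0$ leaves to its $i$-th vertex, then
\[\ind(S)=k^{O(1)}\prod_i\binom{2a_i}{a_i}4^{-a_i}.\]
\end{itemize}
\end{theorem}

\begin{proof}
Root $S$ at an end of $P$. Apply Lemma~\ref{lem:pieces} with $K=P$, for which $t=|\Aut K|=1$, and then Lemma~\ref{lem:phi}(b). For (a), let $P$ be the edge and apply Lemma~\ref{lem:phi}(b) also to $S_1$ and $S_2$.

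For (b), let $B$ be a root with $a$ children. Deleting the vertices of $H$ at depth more than one preserves $\Nr(B,H)$ and does not increase $z(H)$. Hence $\varphi(B)=\max_D\binom Da2^{-D}=\binom{2a}{a}4^{-a}$.
\end{proof}

\section{Minimum inducibility}
\label{sec:min}

In this section, we prove a counterpart for trees of the bound of Pippenger and Golumbic. A \emph{cherry} is a branch consisting of a vertex and its two children. Set
\[\Lambda=(1563/40)^{1/9}>3/2.\]

\begin{lemma}
\label{lem:host}
For every rooted tree $B$ with at least three vertices, there is a rooted tree $H$ such that $1+z(H)\le\Lambda^{|B|}\Nr(B,H)$.
\end{lemma}

\begin{proof}
We first estimate two functions. For $a\ge1$, let $g(a)=2^{2a-1}/\binom{2a}{a}$. Since $g(1)=1$ and $g(a+1)/g(a)=(2a+2)/(2a+1)$, we have $g(a)\le(3/2)^{a-1}$.

For $b\ge4$, let $h(b)$ be the maximum of $\binom Db2^b5^{-D}$ over $D$. It is attained at $D_b=\lfloor5b/4\rfloor\ge b+1$, and $h(4)=16/625$. Using $9\lfloor b/4\rfloor\ge b+1$, we obtain
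\[h(b+1)\ge\frac25\cdot\frac{D_b+1}{b+1}\,h(b)\ge\frac49\,h(b).\]
Thus $1/h(b)\le\frac{625}{16}(3/2)^{2b-8}$.

We now use induction on $|B|$. Suppose that $B$ has $a$ branches with one vertex and $b$ branches with two vertices, and let $B_0$ consist of these branches and the root. Let $H_0$ be the rooted tree given in the table below. Form $H$ from $H_0$ by adding, for each remaining branch of $B$, the tree given by induction as a new branch. Then
\[\frac{1+z(H)}{\Nr(B,H)}\le Q\,\Lambda^{|B|-|B_0|},\qquad\text{where }Q=\Bigl(1+\frac1{z(H)}\Bigr)\frac{z(H_0)}{\Nr(B_0,H_0)}.\]
So we need to check that $Q\le\Lambda^{1+a+2b}$.

\begin{center}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{l|l|c|c}
case & branches of $H_0$ & $z(H_0)/\Nr(B_0,H_0)\le$ & $z(H)\ge$\\\hline
$a=0$, $b\le3$ & $b$ cherries & $(5/2)^b$ & $\max\{4,5^b\}$\\
$a\ge1$, $b=0$ & $2a$ leaves & $2g(a)$ & $16$\\
$a\ge1$, $b=1$ & $2a-1$ leaves, two of order $2$ & $9g(a)/2$ & $18$\\
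$a\ge1$, $b=2,3$ & $2a-1$ leaves, $b+1$ cherries & $\frac{5^{b+1}}{(b+1)2^b}\,g(a)$ & $250$\\
$a=0$, $b\ge4$ & $D_b$ cherries & $1/h(b)$ & $3125$\\
$a\ge1$, $b\ge4$ & $2a-1$ leaves, $D_b$ cherries & $g(a)/h(b)$ & $3125$
\end{tabular}
\end{center}

To verify the third column, note that branches with one and two vertices contribute factors $2$ and $3$ to $z(H_0)$. A cherry contributes a factor $5$ and offers two choices of a two-vertex branch. Once the $b$ two-vertex branches are chosen, at least $2a$ children of the root remain available for the $a$ leaves. The last column uses that $|B|\ge3$, and that $z(H)\ge4z(H_0)$ if $B\ne B_0$.

In the first row, $Q$ is at most $5/4$, $3$, $13/2$ and $63/4$ for $b=0,1,2,3$, and these numbers are less than $(3/2)^{1+2b}$. In the next three rows, $Q/g(a)$ is at most $17/8$, $19/4$, $11$ and $20$ for $b=0,1,2,3$, and these numbers are less than $(3/2)^{2+2b}$. In the last two rows,
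\[Q\le\frac{3126}{3125}\cdot\frac{625}{16}\,(3/2)^{a+2b-8}=\Lambda^9(3/2)^{a+2b-8}.\]
In every case $Q\le\Lambda^{1+a+2b}$.
\end{proof}

\begin{theorem}
\label{thm:min}
There is a constant $\lambda$ with
\[1.50266<(625/16)^{1/9}\le\lambda\le(1563/40)^{1/9}<1.50272\]
such that every $k$-vertex tree has inducibility at least $\lambda^{-k}/(16k^3)$, and the minimum inducibility of a $k$-vertex tree is $\lambda^{-k+o(k)}$.
\end{theorem}

\begin{proof}
Let $\lambda=\sup_B\varphi(B)^{-1/|B|}$. The lower bound on inducibility follows from Lemma~\ref{lem:phi}(b). Conversely, fix $B$, join the roots of $\lfloor k/|B|\rfloor$ copies of $B$ by a path, and extend this path to get $k$ vertices in total. By Theorem~\ref{thm:product}, this tree has inducibility $k^{O(1)}\varphi(B)^{\lfloor k/|B|\rfloor}$. Since $B$ is arbitrary, the minimum is $\lambda^{-k+o(k)}$.

Lemma~\ref{lem:host} gives $\varphi(B)\ge\Lambda^{-|B|}$ for $|B|\ge3$. The same holds for $|B|=1$ and $|B|=2$, where $\varphi(B)$ equals $1$ and $1/2$. Hence $\lambda\le\Lambda$.

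For the lower bound on $\lambda$, let $B$ be the $9$-vertex tree with four branches of order two. We claim that $\varphi(B)=16/625$. We may assume that $H$ has depth at most two. If the children of its root have $d_1,\dots,d_D$ children, then
\[\frac{\Nr(B,H)}{z(H)}=\frac{\sum_{|I|=4}\prod_{i\in I}d_i}{\prod_i(1+2^{d_i})}.\]
As a function of one variable $d=d_i$, this equals $(x+dy)/(1+2^d)$ with $x,y\ge0$, and deleting the $i$-th branch changes it to $x$. For every integer $d\ge0$,
\[\frac{x+dy}{1+2^d}\le\max\Bigl\{x,\frac{x+2y}5\Bigr\}.\]
For $d=0$ and $d\ge2$ this holds termwise, and for $d=1$ the left side equals $\frac16x+\frac56\cdot\frac{x+2y}5$. So we may assume that all branches are cherries, and $\varphi(B)=h(4)=16/625$.
\end{proof}

We remark that the proof exhibits nearly extremal trees: take a path and attach four pendant paths of length two to each of its vertices.

\section{Inducibility of random trees}
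\label{sec:random}

In this section, we show that the exponent of the inducibility of a typical tree is a sum of local contributions. Let $\ell\ge2$. For a rooted tree $F$, let $F^\ell$ consist of the root and the branches with at most $\ell$ vertices, and define
\[f_\ell(F)=\begin{cases}-\ln\varphi(F^\ell)&\text{if }|F|>\ell,\\0&\text{otherwise.}\end{cases}\]
Let $\mathcal G$ be the Galton--Watson tree whose offspring distribution is Poisson with mean $1$. It is almost surely finite, and $\PP(|\mathcal G|=j)=e^{-j}j^{j-1}/j!=\Theta(j^{-3/2})$.

We use two standard facts about a uniformly random labelled tree $S$ on $k$ vertices with a uniformly random root. First, by a theorem of Aldous~\cite{Ald91}, for every rooted tree $F$ the proportion of vertices $v$ with $S_v\cong F$ converges in probability to $\PP(\mathcal G\cong F)$. Second, with probability tending to $1$,
\begin{equation}
\sum_{v\in S}\deg(v)^2\le6k.\label{eq:deg}
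\end{equation}
Indeed, by the Pr\"ufer code the numbers $\deg(v)-1$ are the loads of $k$ bins receiving $k-2$ random balls, so the sum is concentrated around $5k$.

\begin{theorem}
\label{thm:random}
The limit $\gamma=\lim_{\ell\to\infty}\EE f_\ell(\mathcal G)$ exists and is positive. If $S$ is a uniformly random labelled tree on $k$ vertices, then $-\frac1k\ln\ind(S)$ converges to $\gamma$ in probability.
\end{theorem}

\begin{proof}
Fix $\ell$, and let $S$ be a rooted tree with $k>\ell$ vertices that satisfies \eqref{eq:deg}. Apply Lemma~\ref{lem:pieces} to $K=\{v:|S_v|>\ell\}$. The piece at $v\in K$ is $(S_v)^\ell$. The trees $S_v$ at the $t$ childless vertices of $K$ are disjoint, so $t\le k/\ell$ and
\[\ln\binom{2k}t\le\frac k\ell\ln(2e\ell).\]
Let $d_v$ be the number of children of $v$ in $K$. The sum of those $d_v$ that are at least $2$ is at most $2t$. Since $\ln d\le\ln\ell+d/\ell$,
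\[\ln|\Aut K|\le\sum_{v:\,d_v\ge2}d_v\ln d_v\le2t\ln\ell+\frac{6k}\ell.\]
Together with Lemma~\ref{lem:phi}(b), these estimates give
\begin{equation}
-\frac1k\ln\ind(S)=\frac1k\sum_{v\in S}f_\ell(S_v)+O\Bigl(\frac{\ln\ell}\ell+\frac{\ln k}k\Bigr),\label{eq:local}
\end{equation}
with an absolute implied constant.

Now let $S$ be random. We have $0\le f_\ell(S_v)\le1+\ell\deg(v)$. So by \eqref{eq:deg}, the vertices of degree more than $D$ contribute $O(\ell/D)$ to the average in \eqref{eq:local}, and $f_\ell$ is bounded on the remaining vertices. By the theorem of Aldous, the average therefore converges in probability to $\gamma_\ell=\EE f_\ell(\mathcal G)$. The left side of \eqref{eq:local} does not depend on $\ell$. Hence $\gamma_\ell$ converges to a limit $\gamma$ with $|\gamma-\gamma_\ell|=O(\ln\ell/\ell)$, and the left side converges to $\gamma$ in probability.

With probability $\Omega(\ell^{-1/2})$, the tree $\mathcal G$ has exactly two branches, one with a single vertex and one with more than $\ell$ vertices. In this case $f_\ell(\mathcal G)\ge\ln2$ by Lemma~\ref{lem:phi}(c). Thus $\gamma\ge\Omega(\ell^{-1/2})-O(\ln\ell/\ell)$, which is positive for large $\ell$.
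\end{proof}

We remark that the proof of \eqref{eq:local} applies to every tree of bounded maximum degree, with the implied constant depending on the bound. For such trees, $\frac1k\ln\ind(S)$ can therefore be computed to any fixed accuracy in linear time, using a finite table of values of $\varphi$.

\section{Universal sequences of trees}
\label{sec:universal}

The distributions $\pi_\mu$ do not refer to any particular order $k$. Hence profiles of different orders can be combined at almost no cost in the exponent.

\begin{theorem}
\label{thm:simul}
For every $\varepsilon>0$ there is $c>0$ with the following property. If $p_k$ is a limit $k$-profile for each $k\ge1$, then there is a single convergent sequence $(T_n)$ such that, for every $k$ and every $k$-vertex tree $S$,
\[\lim_{n\to\infty}d(S,T_n)\ge c\,(1+\varepsilon)^{-k}p_k(S).\]
\end{theorem}

\begin{proof}
Let $\mu_k$ be the distribution given by Theorem~\ref{thm:main}(a) for $p_k$, and let $\mu=\sum_k\mu_k/(k(k+1))$. Apply Lemma~\ref{lem:glue} with $M$ such that $2^{1/M}<1+\varepsilon$. The limit density of $S$ is at least $p_k(S)/(8CMk^82^{k/M})$.
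\end{proof}

We next show that no profile is close to uniform. We need the following results of Otter~\cite{Ott48}. The numbers of rooted and unrooted $k$-vertex trees, up to isomorphism, are $\Theta(\alpha^kk^{-3/2})$ and $\Theta(\alpha^kk^{-5/2})$, where $\alpha=2.9557\ldots$. With $\rho=1/\alpha$, the generating function $A(x)=\sum_Bx^{|B|}$ of rooted trees satisfies
\begin{equation}
A(x)=x\exp\sum_{i\ge1}\frac{A(x^i)}i\quad\text{for }0\le x\le\rho,\qquad\text{and}\qquad A(\rho)=1.\label{eq:otter}
\end{equation}

\begin{theorem}
\label{thm:nonuniform}
There is $\eta>0$ such that the following holds for all large $k$. There is a family $\mathcal F_k$, containing all but an $e^{-\eta k}$ proportion of the non-isomorphic $k$-vertex trees, such that every limit $k$-profile $p$ satisfies
\[\sum_{S\in\mathcal F_k}p(S)\le e^{-\eta k}.\]
\end{theorem}

\begin{proof}
We construct a statistic that is large for most trees, but is unlikely to be large for a random subtree of any tree. Let $m\ge3$ be a large constant, to be fixed below. A \emph{bush} is a rooted tree $G$ with exactly $m$ branches, each of which is a single vertex, a two-vertex branch or a cherry. If there are $m_0$, $m_1$ and $m_2$ branches of these kinds, then $|G|=2m+1-m_0+m_2$. Define
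\[\psi(G)=\begin{cases}(4/3)^m-1&\text{if }m_1=m,\\-3^{-m_0}&\text{otherwise.}\end{cases}\]
For a rooted tree $B$, let $n_G(B)$ be the number of vertices $v$ with $B_v\cong G$. Put $X(B)=\sum_G\psi(G)n_G(B)$, where the sum is over all bushes.

\textbf{Random subtrees.}
Let $U$ be a uniformly random rooted subtree of a rooted tree $H$, and let $I$ be the set of vertices $v$ such that $U_v$ is a bush. Condition on $I$ and on the tree obtained from $U$ by deleting the proper descendants of the vertices in $I$. A non-root vertex of a bush has fewer than $m$ children, so no bush lies inside another, and replacing a bush by another bush does not change $I$. Hence the trees $U_v$ for $v\in I$ are conditionally independent, and $U_v$ is uniform among the rooted subtrees of $H_v$ that are bushes.

Suppose that the children of $v\in I$ in $H$ have $d_1,\dots,d_D$ children. The sum of $\psi$ over the possible bushes at $v$ is
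\[\sum_{|J|=m}\biggl(\prod_{i\in J}\frac43d_i-\prod_{i\in J}\Bigl(\frac13+d_i+\binom{d_i}2\Bigr)\biggr).\]
This is at most zero, since $d/3\le1/3+\binom d2$ for every integer $d\ge0$. So $X(U)$ is conditionally a sum of $|I|$ independent bounded variables with non-positive means. If $|U|=k$, then $|I|\le k$. Hoeffding's inequality shows that for every $\delta>0$ there is $\eta_1>0$, independent of $H$ and $k$, such that
\begin{equation}
\PP\bigl(|U|=k\text{ and }X(U)>\delta k\bigr)\le e^{-\eta_1k}.\label{eq:hoeffding}
\end{equation}

\textbf{Choice of $m$.}
For a bush $G$, let
\[\theta_G=\rho^{|G|}+\sum_{i\ge2}\sum_Bn_G(B)\rho^{i|B|}.\]
We have $n_G(B)\le|B|$, and $n_G(B)=0$ if $|B|<|G|$. So the double sum is $O\bigl(\sum_{j\ge|G|}j^{-1/2}\rho^j\bigr)=O(m^{-1/2}\rho^{|G|})$, and $\rho^{|G|}\le\theta_G\le2\rho^{|G|}$ for large $m$. Since $1/3<\rho<1$,
\[\sum_G\psi(G)\theta_G\ge\rho^{2m+1}\Bigl((4/3)^m-2\sum_G(3\rho)^{-m_0}\rho^{m_2}\Bigr)\ge\rho^{2m+1}\bigl((4/3)^m-2(m+1)^2\bigr).\]
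We fix $m$ large enough that these estimates hold and the right side is positive.

\textbf{Counting trees.}
For $(x,s)$ close to $(\rho,0)$, give a rooted tree $B$ the weight $w(B)=x^{|B|}e^{-sX(B)}<1$. Put
\[R=\sum_{i\ge2}\frac1i\sum_Bw(B)^i,\qquad P=\sum_Gx^{|G|}\bigl(e^{-s\psi(G)}-1\bigr),\qquad\Xi=\ln x+R+P.\]
Since $|X(B)|=O(|B|)$ and $\rho^2<\rho$, these are smooth functions of $(x,s)$ near $(\rho,0)$. At this point, $\Xi=-1$ by \eqref{eq:otter}, and $\partial\Xi/\partial s=-\sum_G\psi(G)\theta_G<0$. So there are points arbitrarily close to $(\rho,0)$ with $x>\rho$, $s>0$ and $\Xi\le-1$.

Let $W_n$ be the total weight of the rooted trees with at most $n$ vertices, and let $n_0=3m+1$. At $(\rho,0)$ we have $W_{n_0}<1$ and $P=0$. We can therefore fix a point as above at which also $W_{n_0}\le1+P$.

A rooted tree is determined by the multiset of its branches. Its weight is $x$ times the product of their weights, unless it is a bush, and $P$ is the total correction for the bushes. All bushes have at most $n_0$ vertices, so for $n\ge n_0$,
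\[W_{n+1}\le x\prod_{|B|\le n}\frac1{1-w(B)}+P\le xe^{W_n+R}+P.\]
If $W_n\le1+P$, then $W_{n+1}\le e^{\Xi+1}+P\le1+P$. By induction, the total weight of all rooted trees is finite.

Choose $\delta>0$ with $e^{s\delta}<x/\rho$. The number of $k$-vertex rooted trees with $X\le\delta k$ is $O(x^{-k}e^{s\delta k})$, which is exponentially smaller than $\alpha^k$.

\textbf{Conclusion.}
Let $\mathcal F_k$ consist of the $k$-vertex trees that satisfy $X>\delta k$ for every choice of the root. We have just shown that $\mathcal F_k$ misses an exponentially small proportion of the trees.

Consider any tree $H$, with an arbitrary root. A uniformly random subtree of $H$, conditioned on its vertex closest to the root being $v$, is a uniformly random rooted subtree of $H_v$. So \eqref{eq:hoeffding} gives $\sum_{S\in\mathcal F_k}\pi(S,H)\le e^{-\eta_1k}$. By Theorem~\ref{thm:main}(a), every limit $k$-profile gives $\mathcal F_k$ total density at most $Ck^5e^{-\eta_1k}$.
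\end{proof}

Let $u_k$ be the maximum of $\min_Sp(S)$ over all limit $k$-profiles $p$, where $S$ ranges over the $k$-vertex trees. Let $\beta=\limsup_ku_k^{-1/k}$.

\begin{theorem}
\label{thm:rate}
We have $\alpha<\beta\le4$. For every $b>\beta$, there are $c>0$ and a convergent sequence of trees in which every tree $S$ has limit density at least $c\,b^{-|S|}$. No such sequence exists for $0<b<\beta$.
\end{theorem}

\begin{proof}
Theorem~\ref{thm:nonuniform} gives $u_k\le e^{-\eta k}/|\mathcal F_k|$ for large $k$, so $\beta\ge e^\eta\alpha$.

For the upper bound, let $\mathcal H$ be the Galton--Watson plane tree whose offspring variable $\xi$ is geometric with mean $1/4$. Then $\EE\binom\xi d=4^{-d}$ for all $d\ge0$. So each $k$-vertex plane tree occurs as a rooted subtree of $\mathcal H$ exactly $4^{1-k}$ times in expectation. Plane trees are counted by the Catalan numbers, which gives $\EE z(\mathcal H)=2$. By \eqref{eq:top}, $\EE Z(\mathcal H)=2\sum_{j\ge0}4^{-j}=8/3$. Let $\mu$ be the distribution of $\mathcal H$ reweighted by $Z(\mathcal H)$. Then every $k$-vertex tree $S$ satisfies
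\[\pi_\mu(S)=\frac{\EE N(S,\mathcal H)}{\EE Z(\mathcal H)}\ge4^{-k}.\]
Theorem~\ref{thm:main}(b) yields $u_k\ge4^{-k}/(8k^2)$, and so $\beta\le4$.

For $b>\beta$, apply Theorem~\ref{thm:simul} to profiles attaining $u_k$, with $\varepsilon$ such that $(1+\varepsilon)\beta<b$. The last statement follows from the definition of $\beta$.
\end{proof}

We remark that Theorem~\ref{thm:nonuniform} has no analogue for labelled trees. Take $\xi$ in the last proof to be Poisson with mean $1/e$. A $k$-vertex rooted tree $B$ then occurs $e^{1-k}/|\Aut B|$ times in expectation, and $\EE z(\mathcal H)=\sum_ke^{1-k}k^{k-1}/k!=e$. Hence $\pi_\mu(S)=\Omega(e^{-k}/|\Aut S|)$. A uniformly random labelled tree is isomorphic to $S$ with probability $k!/(k^{k-2}|\Aut S|)$, so some limit $k$-profile dominates this distribution up to a polynomial factor.

\end{document}
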